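\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\br{\mathbb R}
\def\bc{\mathbb C}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fg{\mathfrak g}
\def\fj{\mathfrak j}
\def\fk{\mathfrak k}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\cO{\mathcal O}
\def\op{{\rm op}}
\def\tS{\widetilde{S}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Boundary of the Akhiezer-Gindikin domain]{A short proof of Matsuki's theorem on the boundary of the Akhiezer-Gindikin domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

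\begin{abstract}
Matsuki \cite{M1} found one $K_\bc$-orbit on the full flag manifold (two in the Hermitian case) whose closure, translated by any boundary point of the Akhiezer-Gindikin domain $D$, meets the closed $G_\br$-orbit. He deduced that $C(S)_0=D$ for the open $K_\bc$-orbit $S$ on every flag manifold which is not $K_\bc$-homogeneous. We give a short proof of his theorem. Harnack's inequality bounds the growth of $g$ when $g\exp(iY)K_\bc$ tends to a boundary point, and the required intersection point is then a limit of explicit vectors. Neither a description of the boundary orbits nor the classification of real forms is used. We also reprove his theorem on orbits of codimension one.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected real form $G_\br$ of a connected complex semisimple Lie group $G_\bc$, and assume throughout that $G_\br$ is simple. Fix a maximal compact subgroup $K$ of $G_\br$, with complexification $K_\bc\subset G_\bc$, Cartan involution $\theta$ and Cartan decomposition $\fg_\br=\fk\oplus\fm$. The group $G_\br$ is of Hermitian type if $\fk$ has a nonzero center or, equivalently, a nonzero centralizer in $\fg_\br$. On a flag manifold $G_\bc/P$, Matsuki duality attaches to each $K_\bc$-orbit $S$ the unique $G_\br$-orbit $S'$ which meets it in a nonempty compact set. Gindikin and Matsuki \cite{GM1} introduced the set
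$$C(S)=\{x\in G_\bc\mid xS\cap S'\mbox{ is nonempty and compact}\}$$
and its identity component $C(S)_0$. We identify orbits on $G_\bc/P$ with double cosets in $G_\bc$.

Take a maximal abelian subspace $\fa$ of $\fm$ with restricted root system $\Sigma$. The Akhiezer-Gindikin domain is
$$D=G_\br\exp\{iY\mid Y\in\fa,\ |\alpha(Y)|<\pi/2\mbox{ for all }\alpha\in\Sigma\}\,K_\bc .$$
It is open in $G_\bc$ (\cite{AG} Proposition 4). The conjecture of \cite{GM1} says that $C(S)_0=D$ for all $S\ne G_\bc/P$, apart from the closed orbits of holomorphic type in the Hermitian case.

For a Borel subgroup $B$, write $S_\op$ for the open $K_\bc$-$B$ double coset. Its dual $S'_\op$ is the closed $G_\br$-$B$ double coset. Huckleberry \cite{H} showed that
\begin{equation}\label{iwasawa}
S'_\op\subset xS_\op\quad\mbox{for all }x\in D.
\end{equation}
(This is proved again in Section 2.) Our purpose is to give a simple proof of the following theorem, in which $cl$ denotes closure.

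\begin{theorem}[\cite{M1} Theorem 1.3]\label{main}
There is a $K_\bc$-$B$ invariant set $\tS\subset G_\bc$ with these properties.

{\rm (i)} \ $\tS$ is one double coset if $G_\br$ is of non-Hermitian type, and the union of two if $G_\br$ is of Hermitian type.

{\rm (ii)} \ $x\tS^{cl}$ meets $S'_\op$ for every $x\in\partial D$.

{\rm (iii)} \ $\tS\cap S_\op P=\emptyset$ for every parabolic subgroup $P\supset B$ such that $G_\bc/P$ is not $K_\bc$-homogeneous.
\end{theorem}

\begin{corollary}[\cite{M1} Corollary 1.4]
For every $P$ as in {\rm (iii)} we have $C(S_\op P)_0=D$.
\end{corollary}

\begin{proof}
The orbit $S_\op P/P$ is open, and its dual $S'_\op P/P$ is compact and connected. So $C(S_\op P)=\{x\mid S'_\op\subset xS_\op P\}$. This set contains the connected set $D$ by \eqref{iwasawa}. By (iii) the open set $S_\op P$ misses $\tS^{cl}$, so $C(S_\op P)$ misses $\partial D$ by (ii).
\end{proof}

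\begin{example}
For $G_\br=SL(n,\br)$ with $n\ge 3$, the set $\tS^{cl}/B$ constructed below consists of the flags $V_1\subset\cdots\subset V_{n-1}$ with $V_{n-1}=V_1^\perp$ for the standard bilinear form, and $S'_\op/B$ consists of the real flags. Put $A={}^tx^{-1}x^{-1}$ for $x\in\partial D$. Then (ii) provides a real vector $v\ne0$ such that ${}^tvAv=0$ and $Av$ is a complex multiple of a real vector.
\end{example}

The second theorem of \cite{M1} holds for our $\tS$ as well.

\begin{theorem}[\cite{M1} Theorem 1.7]\label{second}
If $G_\br$ is of non-Hermitian type, then $\tS$ lies in the closure $T$ of every $K_\bc$-$B$ double coset of codimension one.
\end{theorem}

With \eqref{iwasawa} and Theorem \ref{main} (ii), this shows that $D$ is the identity component of $\{x\mid xT\cap S'_\op=\emptyset\}$ for each such $T$. In \cite{M1} Corollary 1.9 this fact is combined with \cite{GM2} to recover the theorem of Fels and Huckleberry \cite{FH} on cycle spaces.

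\medskip
Let us compare our argument with the earlier ones. The inclusion $C(S_\op)_0\subset D$ is due to Barchini \cite{B}, and the conjecture was settled in full in \cite{M2}, \cite{M3}. The only previous proof of Theorem \ref{main} known to us is the original one. For (ii) it uses a Jordan decomposition for $G_\br\backslash G_\bc/K_\bc$, stratifies $\partial D$ by means of the Kostant-Rallis theory of nilpotent orbits, shows that the strata of codimension one are dense (extending \cite{FH}), and computes on these strata in $\mathfrak{so}(2,n)$. For (iii), and again for Theorem \ref{second}, it treats several families of real forms separately.

Here the study of $\partial D$ is replaced by one inequality (Proposition \ref{estimate}), which handles all boundary points at once. The case distinctions in (iii) are replaced by the choice of one vector (Lemma \ref{vector}). Besides the openness of $D$ and the finiteness of $K_\bc\backslash G_\bc/B$, we use only textbook Lie theory and Harnack's inequality in a disc.

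Several ingredients are not new. The sets $K_\bc c^{\pm1}Q$ of Section 3 are, up to notation, those of \cite{M1} Theorem 3.2. Lemma \ref{convex} follows from \cite{H} and the complex convexity theorem of Gindikin and Kr\"otz \cite{GK}. We include a proof, which is a flow version of the infinitesimal arguments of \cite{H}, \cite{GK} and \cite{Ms}. Testing a sequence in $D$ on highest weight vectors is in the spirit of \cite{B}. Proposition \ref{estimate} is a quantitative form of the properness of the $G_\br$-action proved in \cite{AG}; for related polynomial bounds near $\partial D$ see \cite{Si}. The first half of the proof of Lemma \ref{sign} is the argument behind the Kostant-Vinberg criterion for invariant cones (cf.\ \cite{V}).

Section 2 contains the inequality and Section 3 the definition of $\tS$. Theorems \ref{main} and \ref{second} are proved in Sections 4 and 5.

\section{An estimate near the boundary of the Akhiezer-Gindikin domain}

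If $G_\br$ is compact, everything is trivial with $\tS=G_\bc$. So let $G_\br$ be noncompact.

Extend $\fa$ to a Cartan subalgebra $\fa\oplus\fj$ of $\fg_\br$ with $\fj\subset\fk$. Order the real dual of $\fa\oplus i\fj$ lexicographically, taking $\fa$ first. This defines an Iwasawa decomposition $G_\br=KAN$ and a Borel subgroup containing $AN$. Conjugating $B$ only translates the double cosets on the right, so we may take $B$ to be this Borel subgroup. Then
$$S_\op=K_\bc B,\qquad S'_\op=G_\br B=KB.$$

We write $g\cdot U$ for $\Ad(g)U$ and $\kappa$ for the Killing form of $\fg_\bc$. The complex bilinear form $\langle U,U'\rangle=-\kappa(U,\theta U')$ is $K_\bc$-invariant and positive definite on $\fg_\br$. Put $|U|^2=\langle U,\overline U\rangle$. For $g\in G_\bc$ and $Y\in\fm$, let $\|g\|$ and $\|Y\|$ be the operator norms of $\Ad(g)$ and $\ad Y$. The transpose of $\Ad(g)$ is $\theta\Ad(g)^{-1}\theta$, so $\|g^{-1}\|=\|g\|$.

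Let $\fg_\alpha\subset\fg_\br$ ($\alpha\in\Sigma$) be the restricted root spaces. Since $\fg_\br$ is simple, $\Sigma$ has a highest root $\lambda$. Recall that $\lambda$ is dominant and of maximal length, that $\lambda(Y)=\|Y\|$ for dominant $Y\in\fa$, and that $\fg_\lambda$ is the centralizer of $\fn=\Lie(N)$ in $\fg_\br$. Take a nonzero $E\in\fg_\lambda$, arbitrary in this section, and put
\begin{equation}\label{cone}
\cO=G_\br\cdot E=\br_{>0}\,(K\cdot E).
\end{equation}
The span of $\cO$ is an ideal, hence equal to $\fg_\br$.

\begin{lemma}\label{convex}
Let $Y\in\fm$, $\|Y\|<\pi/2$ and $k_1\in K$. Then
$$\exp(iY)k_1\in K_\bc\exp(Z)N_\bc$$
for some $Z\in\fa_\bc$ with $|\operatorname{Im}\lambda(Z)|\le\|Y\|$.
\end{lemma}

\begin{proof}
For $k\in K$ let $p_k:\fg_\bc\to\fk_\bc$ be the projection along $k\cdot(\fa_\bc\oplus\fn_\bc)$. It maps $\fg_\br$ to $\fk$. For $0\le s\le1$ the operator $\cos(s\ad Y)$ is invertible and preserves $\fk$. Put
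$$W=W(s,k)=\tan(s\ad Y)\,p_kY\in\fg_\br .$$
As $K$ is compact, the equation $k'k^{-1}=p_kW$ has a solution $k:[0,1]\to K$ with $k(1)=k_1$. Let $h(s)=\exp(isY)k(s)$. In matrix notation $h'=\exp(isY)(iY+p_kW)k$. The identity
$$iY+p_kW=(ip_kY+W)+(1-p_k)(iY-W)$$
gives $h'=uh+hv$, where
\begin{align*}
u&=e^{is\ad Y}\bigl(i+\tan(s\ad Y)\bigr)p_kY=i\cos(s\ad Y)^{-1}p_kY\in\fk_\bc,\\
v&=k^{-1}\cdot(1-p_k)(iY-W)\in\fa_\bc\oplus\fn_\bc .
\end{align*}
Hence $h(s)=l(s)k(0)b(s)$, where $l(s)\in K_\bc$ and $b(s)\in A_\bc N_\bc$ solve $l'=ul$ and $b'=bv$ with $l(0)=b(0)=e$. If $v_\fa$ is the $\fa_\bc$-component of $v$, then $b(1)\in\exp(Z)N_\bc$ with $Z=\int_0^1v_\fa\,ds$.

Since $[\fn_\bc,E]=0$ and $\fk_\bc$ acts skew-symmetrically,
$$\lambda(v_\fa)|E|^2=\langle[v,E],E\rangle=\langle[iY-W,k\cdot E],k\cdot E\rangle .$$
The imaginary part is $\langle[Y,k\cdot E],k\cdot E\rangle$, of absolute value at most $\|Y\|\,|E|^2$. Integration gives the bound for $Z$.
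\end{proof}

In particular $\exp(-iY)KB\subset K_\bc B$, which proves \eqref{iwasawa}.

\begin{proposition}\label{estimate}
There is a constant $C_0$ such that
$$\Bigl(\frac\pi2-\|Y\|\Bigr)\|g\|\le C_0\|x\|$$
whenever $x=g\exp(iY)l$ with $g\in G_\br$, $Y\in\fm$, $\|Y\|<\pi/2$ and $l\in K_\bc$.
\end{proposition}

\begin{proof}
Write $Y=tY_0$ with $t=\|Y\|$, $Y_0\in\fm$ and $\|Y_0\|=1$. For $U\in\cO$ consider the entire function
$$f(z)=\langle\exp(zY_0)g^{-1}\cdot U,\ \exp(zY_0)g^{-1}\cdot U\rangle .$$
Let $z=r+is$ with $|s|<\pi/2$. By \eqref{cone}, $\exp(rY_0)g^{-1}\cdot U=\rho\,k_1\cdot E$ with $\rho>0$ and $k_1\in K$. Lemma \ref{convex}, applied to $sY_0$, gives
$$f(z)=\rho^2e^{2\lambda(Z)}|E|^2\quad\mbox{with}\quad|\operatorname{Im}2\lambda(Z)|<\pi .$$
Thus $f$ omits $(-\infty,0]$ on the disc $|z|<\pi/2$, and the real part of the principal square root of $f$ is a positive harmonic function there. We have $f(0)=|g^{-1}\cdot U|^2$ and $f(-it)=\langle x^{-1}\cdot U,x^{-1}\cdot U\rangle$. By Harnack's inequality,
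$$\frac{\pi/2-t}{\pi/2+t}\,|g^{-1}\cdot U|\le\operatorname{Re}\sqrt{f(-it)}\le|x^{-1}\cdot U|\le\|x\|\,|U| .$$
Now let $U$ run through a fixed basis of $\fg_\br$ contained in $\cO$, and use $\pi/2+t<\pi$ and $\|g^{-1}\|=\|g\|$.
\end{proof}

\section{Construction of $\tS$}

Let $\mathcal P$ be the set of parabolic subgroups $P\supset B$ for which $G_\bc/P$ is not $K_\bc$-homogeneous. The nilradical $\fn_P$ of $\fp=\Lie(P)$ is the $\kappa$-orthogonal of $\fp$. It is an ideal of $\fb=\Lie(B)$ and a sum of root spaces $\fg_\bc^\gamma$ of $(\fa\oplus\fj)_\bc$.

\begin{lemma}\label{vector}
Some nonzero $E\in\fg_\lambda$ belongs to $\fn_P$ for all $P\in\mathcal P$.
\end{lemma}

\begin{proof}
Let $R$ be the set of roots of $(\fa\oplus\fj)_\bc$ which restrict to $\lambda$ on $\fa$. Write $\beta\in R$ as an orthogonal sum $\lambda+\mu$ with $\mu\in(i\fj)^*$. Complex conjugation maps $\fg_\bc^\beta$ onto the root space of $\bar\beta=\lambda-\mu$. Since $2\lambda\notin\Sigma$, the sum $\beta+\bar\beta$ is not a root. So $(\beta,\bar\beta)\ge0$, that is, $|\mu|\le|\lambda|$. For any $\gamma=\lambda+\nu\in R$ it follows that $(\beta,\gamma)=|\lambda|^2+(\mu,\nu)$ is positive unless $\nu=-\mu$. Therefore
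\begin{equation}\label{difference}
\beta-\gamma\mbox{ and }\bar\beta-\gamma\mbox{ are roots if }\beta,\gamma\in R\mbox{ and }\gamma\ne\beta,\bar\beta .
\end{equation}
Now let $\beta$ be the largest element of $R$ such that $\beta\le\bar\beta$, and let $E$ be a nonzero real vector in $\fg_\bc^\beta+\fg_\bc^{\bar\beta}$.

Let $P\in\mathcal P$. The orthogonal of $\fg_\br+\fp$ for the nondegenerate real form $\operatorname{Im}\kappa$ is $\fg_\br\cap\fn_P$. If it were zero, then $G_\br P=KP$ would be open and closed, hence equal to $G_\bc$, contrary to $P\in\mathcal P$. So $\fg_\br\cap\fn_P$ is a nonzero $\fn$-module. By Engel's theorem it contains a nonzero vector centralizing $\fn$, and this vector lies in $\fg_\lambda$. Its root components show that $\fg_\bc^\gamma+\fg_\bc^{\bar\gamma}\subset\fn_P$ for some $\gamma\in R$, and we may assume $\gamma\le\bar\gamma$.

If $\gamma=\beta$, we are done. Otherwise $\gamma<\beta\le\bar\beta$, so $\beta-\gamma$ and $\bar\beta-\gamma$ are positive roots by \eqref{difference}. Then $E\in[\fb,\fg_\bc^\gamma]\subset\fn_P$.
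\end{proof}

From now on $E$ is such a vector. Put $F=-\theta E$ and scale $E$ so that $H=[E,F]\in\fa$ is the coroot of $\lambda$. Then $(E,H,F)$ is an $\mathfrak{sl}_2$-triple, and the Cayley element $c=\exp\frac{\pi i}4(E+F)$ satisfies
\begin{equation}\label{cayley}
c^{\pm1}\cdot E=\tfrac12(E+F\mp iH)\in\fm_\bc,\qquad c^{\pm1}\cdot H=\mp i(E-F)\in\fk_\bc .
\end{equation}
Let $\fg(j)$ be the $j$-eigenspace of $\ad H$ on $\fg_\bc$. Since $\lambda$ has maximal length, we have $\fg(j)=0$ for $|j|>2$, $\fg(2)=(\fg_\lambda)_\bc$, and
\begin{equation}\label{commute}
[\fg_\alpha,\fg_\lambda]=0\quad\mbox{if }\alpha\in\Sigma\mbox{ and }\alpha(H)\ge0 .
\end{equation}
Let $Q$ be the parabolic subgroup with Lie algebra $\fq=\fg(0)\oplus\fg(1)\oplus\fg(2)$. It contains $B$ and the compact group $M=Z_K(\fa)$. Put
$$V=\fg(2)\cap\bigcap_{P\in\mathcal P}\fn_P,\qquad Q_V=\{q\in Q\mid q\cdot V=V\}.$$
Then $E\in V$. The group $Q_V$ contains $B$, so it is parabolic and in particular connected.

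\begin{lemma}\label{parabolic}
{\rm (i)} \ The stabilizer of the line $\bc E$ in $G_\bc$ is contained in $Q$.

{\rm (ii)} \ $Q=Q_VM$.
\end{lemma}

\begin{proof}
(i) \ The stabilizer normalizes $(\ad E)^2\fg_\bc=\fg(2)$. The normalizer of $\fg(2)$ is a parabolic subgroup containing $Q$. It equals $Q$ because $\ad E:\fg(j)\to\fg(j+2)$ is injective for $j<0$.

(ii) \ The algebra $\fq$ is the sum of $\Lie(M)_\bc$, $\fa_\bc$ and the spaces $(\fg_\alpha)_\bc$ with $\alpha(H)\ge0$. The last spaces annihilate $V$ by \eqref{commute}. Since $\fb$ contains a Borel subalgebra of $\Lie(M)_\bc$ and $M$ is compact, $\Lie(M)_\bc+\fa_\bc\subset\Lie(M)+\fb$. Thus $\fq=\Lie(M)+\Lie(Q_V)$. So $Q_VM$ is open and closed in the connected group $Q$.
\end{proof}

\begin{lemma}\label{sign}
The sets $K_\bc cQ$ and $K_\bc c^{-1}Q$ are equal if $G_\br$ is of non-Hermitian type, and disjoint if $G_\br$ is of Hermitian type.
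\end{lemma}

\begin{proof}
Let $G_\br$ be of non-Hermitian type. It suffices to find $m\in M$ with $m\cdot E=-E$, for then $mcm^{-1}=c^{-1}$ and $m\in K\cap Q$. The equality $[\fg(0),E]=\fg(2)$ and \eqref{commute} give $\fg_\lambda=\br E+[\Lie(M),E]$. So $M\cdot E$ is open and closed in a sphere of $\fg_\lambda$. If $-E\notin M\cdot E$, it follows that $\dim\fg_\lambda=1$ and that $M$ fixes $E$. Then $\langle g\cdot E,E\rangle$ is positive on the dense subset $\theta(N)MAN$ of $G_\br$, hence nonnegative on $K$. So $\int_Kk\cdot E\,dk$ is a nonzero vector centralizing $\fk$, a contradiction.

Next let $Z_0\ne0$ be central in $\fk$. Since $K\cdot E$ spans $\fg_\br$, we have $\kappa(Z_0,E)\ne0$. By \eqref{cayley}, $Z_0$ commutes with $c^{\pm1}\cdot H$, so $c^{\mp1}\cdot Z_0\in\fg(0)$. Also $Q\cdot H\subset H+\fg(1)+\fg(2)$. Hence for $g\in K_\bc c^{\pm1}Q$,
$$\kappa(Z_0,g\cdot H)=\kappa(Z_0,c^{\pm1}\cdot H)=\mp2i\,\kappa(Z_0,E),$$
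and this value distinguishes the two sets.
\end{proof}

Each of the sets $K_\bc c^{\pm1}Q_V$ is irreducible and is a finite union of $K_\bc$-$B$ double cosets. Let $\tS_\pm$ be the double coset which is dense in it, and define
$$\tS=\begin{cases}\tS_+&\text{if $G_\br$ is of non-Hermitian type,}\\ \tS_+\cup\tS_-&\text{if $G_\br$ is of Hermitian type.}\end{cases}$$
The set $\tS^{cl}M$ is closed since $M$ is compact. So Lemma \ref{parabolic} (ii) and Lemma \ref{sign} give, for both signs,
\begin{equation}\label{saturation}
(K_\bc c^{\pm1}Q)^{cl}\subset\tS^{cl}M .
\end{equation}

\section{Proof of Theorem \ref{main}}

Property (i) follows from the definition of $\tS$ and Lemma \ref{sign}.

\medskip
To prove (ii), let $x\in\partial D$ and choose
$$x_n=g_n\exp(iY_n)l_n\longrightarrow x$$
with $g_n\in G_\br$, $Y_n\in\fa$, $\|Y_n\|<\pi/2$ and $l_n\in K_\bc$. Using the Weyl group we make $Y_n$ dominant. Put $\varepsilon_n=\pi/2-\lambda(Y_n)=\pi/2-\|Y_n\|$. By Proposition \ref{estimate},
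\begin{equation}\label{bounded}
\mbox{the sequence }\varepsilon_n\|g_n\|\mbox{ is bounded.}
\end{equation}
Moreover $\varepsilon_n\to0$. Otherwise $Y_n$, $g_n$ and hence $l_n$ would converge along a subsequence on which $\varepsilon_n$ is bounded away from $0$, and $x$ would lie in the open set $D$.

We compare the vectors
\begin{align*}
U_n^\pm&=g_n\exp(\pm F)\cdot E=g_n\cdot(E-F\mp H),\\
E_n^\pm&=-2i\,g_n\exp(iY_n)c^{\pm1}\cdot E=g_n\cdot(e^{-i\varepsilon_n}E-e^{i\varepsilon_n}F\mp H),
\end{align*}
where the last equality comes from \eqref{cayley}. Denote by $[U]$ the point of the projective space $\mathbb P(\fg_\bc)$ defined by $U$. Since $U_n^\pm\in\cO$, by \eqref{cone} we may pass to a subsequence such that $[U_n^\pm]\to[k_\pm\cdot E]$ with $k_\pm\in K$. We claim that, for at least one sign and along a further subsequence,
\begin{equation}\label{limit}
[E_n^\pm]\longrightarrow[k_\pm\cdot E].
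\end{equation}
The differences $E_n^\pm-U_n^\pm$ are bounded by \eqref{bounded}. This proves the claim if $U_n^+$ or $U_n^-$ is unbounded. If both are bounded, then so is $g_n\cdot H=\frac12(U_n^--U_n^+)$, and therefore
$$y_n=\exp\bigl(-\tfrac i2\varepsilon_n\,g_n\cdot H\bigr)\longrightarrow e .$$
As $E_n^\pm=y_n\cdot U_n^\pm$, the claim holds in this case too.

Fix a sign for which \eqref{limit} holds. Applying $x_n^{-1}$ we obtain
$$[l_n^{-1}c^{\pm1}\cdot E]\longrightarrow[x^{-1}k_\pm\cdot E].$$
All these points, including the limit, lie in the orbit $G_\bc\cdot[E]$. This orbit is locally closed in $\mathbb P(\fg_\bc)$, hence homeomorphic to the quotient of $G_\bc$ by the stabilizer. By Lemma \ref{parabolic} (i) we conclude that $l_n^{-1}c^{\pm1}Q\to x^{-1}k_\pm Q$ in $G_\bc/Q$. Thus
$$x^{-1}k_\pm\in(K_\bc c^{\pm1}Q)^{cl}\subset\tS^{cl}M$$
by \eqref{saturation}. So $x\tS^{cl}$ meets $k_\pm M\subset K\subset S'_\op$, which proves (ii).

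\medskip
To prove (iii), let $P\in\mathcal P$ and $g\in\tS$. Write $g=lc^{\pm1}q$ with $l\in K_\bc$ and $q\in Q_V$. The nonzero vector $lc^{\pm1}\cdot E$ lies in $\fm_\bc$ by \eqref{cayley}, and it also lies in $lc^{\pm1}\cdot V=g\cdot V\subset g\cdot\fn_P$. So it is $\kappa$-orthogonal to $\fk_\bc+g\cdot\fp$. Hence $K_\bc gP$ is not open in $G_\bc$, and $g\notin S_\op P$. \hfill$\square$

\section{Proof of Theorem \ref{second}}

The assertion concerns orbits of the connected group $K_\bc$ on $G_\bc/B$, so we may assume that $G_\bc$ is simply connected. Then $\bc[G_\bc]$ is a unique factorization domain whose units are constants. Hence the ideal of the hypersurface $T$ has a generator $f$, unique up to a scalar, and $f$ is an eigenvector of $K_\bc\times B$. As $\fk$ is semisimple, $K_\bc$ has no nontrivial characters. Thus
$$f(lgb)=\chi(b)f(g)\qquad(l\in K_\bc,\ g\in G_\bc,\ b\in B)$$
for a character $\chi$ of $B$.

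Under right translation $f$ is a highest weight vector of a nontrivial irreducible representation. Since $H$ is dominant, $d=d\chi(H)$ is the largest eigenvalue of $H$ in this representation. The simple algebra $\fg_\br$ acts faithfully and $H$ has trace zero, so $d>0$.

Let $L$ be the centralizer of $H$ in $G_\bc$. For $y\in L$ and $z\in\bc$ we have
$$e^{zd}f(cy)=f(cy\exp(zH))=f(\exp(z\,c\cdot H)\,cy)=f(cy),$$
because $c\cdot H\in\fk_\bc$ by \eqref{cayley}. So $f$ vanishes on $cL$, and hence on $K_\bc cLB=K_\bc cQ$. This set contains $\tS$. \hfill$\square$

\begin{thebibliography}{GM2}

\bibitem[AG]{AG}
D. N. Akhiezer and S. G. Gindikin,
\textit{On Stein extensions of real symmetric spaces},
Math. Ann. \textbf{286} (1990), 1--12.

\bibitem[B]{B}
L. Barchini,
\textit{Stein extensions of real symmetric spaces and the geometry of the flag manifold},
Math. Ann. \textbf{326} (2003), 331--346.

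\bibitem[FH]{FH}
G. Fels and A. Huckleberry,
\textit{Characterization of cycle domains via Kobayashi hyperbolicity},
Bull. Soc. Math. France \textbf{133} (2005), 121--144.

\bibitem[GK]{GK}
S. Gindikin and B. Kr\"otz,
\textit{Invariant Stein domains in Stein symmetric spaces and a nonlinear complex convexity theorem},
Int. Math. Res. Not. (2002), no. 18, 959--971.

\bibitem[GM1]{GM1}
S. Gindikin and T. Matsuki,
\textit{Stein extensions of Riemannian symmetric spaces and dualities of orbits on flag manifolds},
Transform. Groups \textbf{8} (2003), 333--376.

\bibitem[GM2]{GM2}
S. Gindikin and T. Matsuki,
\textit{A remark on Schubert cells and the duality of orbits on flag manifolds},
J. Math. Soc. Japan \textbf{57} (2005), 157--165.

\bibitem[H]{H}
A. Huckleberry,
\textit{On certain domains in cycle spaces of flag manifolds},
Math. Ann. \textbf{323} (2002), 797--810.

\bibitem[Ms]{Ms}
T. Matsuki,
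\textit{Stein extensions of Riemann symmetric spaces and some generalization},
J. Lie Theory \textbf{13} (2003), 563--570.

\bibitem[M1]{M1}
T. Matsuki,
\textit{Equivalence of domains arising from duality of orbits on flag manifolds},
Trans. Amer. Math. Soc. \textbf{358} (2006), 2217--2245; arXiv:math/0309314.

\bibitem[M2]{M2}
T. Matsuki,
\textit{Equivalence of domains arising from duality of orbits on flag manifolds II},
Proc. Amer. Math. Soc. \textbf{134} (2006), 3423--3428.

\bibitem[M3]{M3}
T. Matsuki,
\textit{Equivalence of domains arising from duality of orbits on flag manifolds III},
Trans. Amer. Math. Soc. \textbf{359} (2007), 4773--4786.

\bibitem[Si]{Si}
T. Simon,
\textit{Polynomial growth of holomorphic extensions of orbit maps of $K$-finite vectors at the boundary of the crown},
arXiv:2403.13572.

\bibitem[V]{V}
E. B. Vinberg,
\textit{Invariant convex cones and orderings in Lie groups},
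Funct. Anal. Appl. \textbf{14} (1980), 1--10.

\end{thebibliography}

\end{document}
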